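\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ko}{\mathring k}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\xn}{\langle x,\nu_e\rangle}

\title[Willmore spheres in the Schwarzschild space]{Area-constrained Willmore spheres without spherical symmetry in the Schwarzschild space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brendle proved in 2013 that the spheres of symmetry are the only closed, embedded surfaces of constant mean curvature in the spatial Schwarzschild manifold. Eichmair-Koerber-Metzger-Schulze recorded the open question whether they are also the only area-constrained Willmore spheres. We show that they are not. For every large area, we construct further embedded area-constrained Willmore spheres. They lie outside the horizon, enclose it, and have Hawking mass greater than half the total mass. Their number tends to infinity with the area. In the opposite direction, we prove that every mean convex, star-shaped area-constrained Willmore surface outside the photon sphere is a sphere of symmetry, whatever its area and Hawking mass.
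\end{abstract}
\maketitle

\section*{Introduction}

The Hawking mass of a surface measures the enclosed mass well only if the surface is adapted to the ambient geometry. Christodoulou-Yau proposed surfaces of constant mean curvature (CMC) for this purpose \cite{CY}. Huisken-Yau foliated the end of an asymptotically Schwarzschild manifold of positive mass by stable CMC-spheres \cite{HY}, and Nerz showed that asymptotic flatness and non-zero mass suffice to obtain a CMC-foliation \cite{N}. In the Schwarzschild space itself the classification is complete. By a theorem of Brendle, each closed, embedded CMC-surface outside the horizon is a sphere of symmetry \cite{B}.

A second natural class consists of the critical points of the Hawking mass among surfaces of fixed area. These are the \emph{area-constrained Willmore surfaces}. Lamm-Metzger-Schulze foliated the end of small perturbations of the Schwarzschild space by such spheres. They proved that the leaves are unique among mean convex, almost round, and almost centered competitors \cite{LMS}, and Koerber removed the mean convexity \cite{K}. Eichmair-Koerber replaced the smallness of the perturbation by conditions on the scalar curvature. They obtained uniqueness among large spheres of non-negative Hawking mass whose distance from the origin is at least a fixed multiple of the area radius $\lambda$ \cite{EK}. Eichmair-Koerber-Metzger-Schulze lowered this distance to a large multiple of $\log\lambda$ \cite{EKMS}.

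All these results concern surfaces far from the horizon. They leave open the counterpart of Brendle's theorem, see \cite[Remark~2~iv)]{EKMS}:
\begin{quote}
\emph{Are the spheres of symmetry the only area-constrained Willmore spheres in the spatial Schwarzschild manifold?}
\end{quote}

In this paper, we answer this question in the negative (Theorem~\ref{existence}). We construct infinitely many families of area-constrained Willmore spheres which are not spheres of symmetry, and each family contains a sphere of every sufficiently large area. These spheres are embedded, do not touch the horizon, enclose it, and have Hawking mass greater than $m/2$. Thus, the uniqueness theorems cited above become false, already in the exact Schwarzschild space, if the surfaces are only required to avoid the horizon. Each new sphere consists of a large, almost round sphere attached to a minimal plane. The plane folds around the horizon before it leaves to infinity.

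We also prove a positive result which is not asymptotic (Theorem~\ref{rigidity}). A mean convex, star-shaped area-constrained Willmore surface outside the photon sphere is a sphere of symmetry. We make no assumption on its size, roundness, position, or Hawking mass.

The difficulty in both theorems is that large spheres can be translated at almost no cost. A similar difficulty arises in \cite{N}. Nerz does not compute the translational part of the problem from the metric. He integrates by parts against the almost conformal gradients of the first eigenfunctions, using the Bochner formula. The trace-free terms then enter only quadratically, and what remains is the Hawking mass. We pair the Codazzi equation with a conformal field. On a surface of revolution the conformal field is explicit, and we obtain identity \eqref{codazzi}. It determines the translational obstruction up to terms of higher order (Lemma~\ref{obstruction}). The obstruction turns out to be a multiple of the derivative of the limiting Hawking mass along a family of minimal planes, and we show that this derivative changes sign infinitely often (Proposition~\ref{oscillation}). For the rigidity theorem, we pair the Codazzi equation with a multiple of the tangential part of the radial conformal field.

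Several further ingredients come from elsewhere. Conformal vector fields were used to locate CMC-spheres by Neves-Tian \cite{NT}. Dividing the mean curvature by the static potential is a device of \cite{EKMS}. The two test functions in Lemma~\ref{balance} are those which occur in \cite{B}, and the integral identity in Appendix~\ref{mass} is due to Simon \cite{S}. Minimal planes in general asymptotically flat manifolds were constructed by Chodosh-Ketover \cite{CK}. Minimal surfaces which fold around a horizon were observed in Schwarzschild-anti-de~Sitter space by Hubeny-Maxfield-Rangamani-Tonni \cite{HMRT}. We prove everything we need about such planes.

\section*{Structure of the paper}

Section~\ref{notation} contains the definitions and the equations for surfaces of revolution. We study the minimal planes in Section~\ref{planes} and construct the Willmore spheres in Section~\ref{spheres}. The rigidity theorem is proven in Section~\ref{rigid}. The two appendices contain the computation of the Hawking mass and the solution of the equations at the axis.

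\section{Assumptions and notation}\label{notation}

The ambient metric, connection, and curvature carry a bar. Euclidean quantities carry the index $e$. A surface $\Sigma$ has induced metric $g$, measure $\mu$, unit normal $\nu$, second fundamental form $k=\bar\nabla\nu$ with trace-free part $\ko$, and mean curvature $H=\operatorname{tr}k$. Euclidean spheres therefore have positive mean curvature with respect to the outer normal.

\begin{definition}[Schwarzschild space]
The \emph{Schwarzschild space} of mass $m>0$ is
\[
\bar M=\Big\{x\in\R^3:|x|>\frac m2\Big\},\qquad \bar g=U^4\,\bar g_e,\qquad U=1+\frac m{2|x|}.
\]
Its \emph{areal radius} and \emph{static potential} are
\[
R=|x|\,U^2,\qquad V=\frac{2|x|-m}{2|x|+m}=\sqrt{1-\frac{2m}R}.
\]
The level sets of $R$ are the \emph{spheres of symmetry}. The set $\{R=2m\}$ is the \emph{horizon}, and $\{R=3m\}$ is the \emph{photon sphere}.
\end{definition}

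If $e_R$ denotes the outward radial $\bar g$-unit vector field, then
\begin{equation}\label{static}
\begin{gathered}
\bar\nabla R=Ve_R,\qquad \bar\nabla V=\frac m{R^2}\,e_R,\qquad \bar\nabla(R\,e_R)=V\operatorname{id},\\
\Ric=\frac m{R^3}\,(\bar g-3\,e_R\otimes e_R),\qquad \bar\nabla^2V=V\,\Ric .
\end{gathered}
\end{equation}

\begin{definition}[Hawking mass, area-constrained Willmore surfaces]
The \emph{Hawking mass} of a closed surface $\Sigma$ is
\[
m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\,\Big(1-\frac1{16\pi}\int_\Sigma H^2\,d\mu\Big).
\]
We call $\Sigma$ an \emph{area-constrained Willmore surface} if there is a $\kappa\in\R$ with
\begin{equation}\label{willmore}
\Delta H+\big(|\ko|^2+\Ric(\nu,\nu)+\kappa\big)H=0 .
\end{equation}
Equivalently, the first variation of $\int H^2d\mu$ is $2\kappa$ times that of the area.
\end{definition}

By \eqref{static}, we have $\Delta V=-V\,\Ric(\nu,\nu)-H\,\nu(V)$ on every surface. Hence \eqref{willmore} is equivalent to
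\begin{equation}\label{Feq}
\dv(V^2\nabla F)=V^2F\,\big(F\,\nu(V)-|\ko|^2-\kappa\big),\qquad F:=\frac HV .
\end{equation}

We now specialize to surfaces of revolution. Whenever we do so, we scale to $m=2$, so that the horizon is $\{|x|=1\}$. Let $(\rho(s),z(s))$ be the generating curve, where $\rho$ is the Euclidean distance to the axis and $s$ is Euclidean arc length. Its tangent is $(\cos\theta,\sin\theta)$, and we choose the normal $\nu_e=(\sin\theta,-\cos\theta)$. The conformal change of the metric gives
\[
H_e=U^2H+n,\qquad n:=\frac{4\,\xn}{|x|^2(|x|+1)},\qquad U^4|\ko|^2=2\omega^2,\qquad \omega:=\frac{\sin\theta}\rho-\frac{H_e}2 .
\]
Furthermore, $U^2V=1-|x|^{-2}$ and $U^4\nu(V)=2\xn|x|^{-3}$. We introduce a parameter $\ve$ and write
\[
F=\ve f,\qquad \kappa=\ve^2\tau,\qquad j=\rho V^2f' .
\]
For $\ve>0$, equation \eqref{Feq} is then equivalent to the system
\begin{equation}\label{system}
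\begin{gathered}
\rho'=\cos\theta,\qquad z'=\sin\theta,\qquad \theta'=H_e-\frac{\sin\theta}\rho,\qquad H_e=\ve\,(1-|x|^{-2})f+n,\\
f'=\frac j{\rho V^2},\qquad j'=\rho V^2f\,\Big(2\ve f\,\frac{\xn}{|x|^3}-\ve^2\tau\,U^4-2\omega^2\Big).
\end{gathered}
\end{equation}
For $\ve=0$, the system says that the surface is minimal and that $Vf$ is a Jacobi field. Solutions which start or end on the axis are constructed in Lemma~\ref{axis}.

\begin{lemma}[The Codazzi identity]
Let $Q:=\rho\sin\theta$ and $\Omega:=Q-\frac12\ve\rho^2f$. Every solution of \eqref{system} satisfies $Q'=\rho\cos\theta\,H_e$ and
\begin{equation}\label{codazzi}
\Omega'=-\frac{\ve\rho\,j}{2V^2}+\rho\cos\theta\,\Big(n-\frac{\ve f}{|x|^2}\Big),\qquad
\omega=\frac\Omega{\rho^2}-\frac12\Big(n-\frac{\ve f}{|x|^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate and insert \eqref{system}.
\end{proof}

The first equation in \eqref{codazzi} is the Codazzi equation paired with the conformal vector field $\rho\,\partial_s$. On a round sphere, this field is a multiple of the gradient of a first eigenfunction.

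\section{The minimal planes}\label{planes}

In this section, $m=2$ and $\ve=0$. For $p>1$, let $P_p$ be the surface generated by the solution of \eqref{system} with
\[
(\rho,z,\theta,f,j)(0)=(0,-p,0,1,0),
\]
and let $f_p$ be the corresponding function $f$. We denote by $N(p)$ the number of zeros of $z$ along the generating curve.

\begin{lemma}[Global shape]\label{shape}
The solution exists for all $s\ge0$. The function $|x|$ has positive derivative for $s>0$, has positive second derivative at $s=0$, and tends to infinity. Furthermore, $\theta\to0$ and $z/\rho\to0$ as $s\to\infty$. All zeros of $z$ are simple, and $N(p)\to\infty$ as $p\to1$.
\end{lemma}

\begin{proof}
Write $(\rho,z)=e^t(\sin\vartheta,-\cos\vartheta)$ and $\beta:=\vartheta-\theta$. A dot denotes the derivative with respect to $\sigma$, where $d\sigma=ds/|x|$. We have $V=\tanh(t/2)$, and the equation $H_e=n$ becomes
\[
\dot\vartheta=\cos\beta,\qquad \dot t=\sin\beta,\qquad \dot\beta=2V\cos\beta-\cot\vartheta\,\sin\beta .
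\]
Near $\sigma=0$, this gives $\vartheta\sim\sigma$ and $\beta\sim V\sigma$. The function $E:=\sin\vartheta\sin\beta$ satisfies
\[
\dot E=2V\sin\vartheta\cos^2\beta\ge0 .
\]
Thus, once $\sigma>0$, the pair $(\vartheta,\beta)$ stays in a compact subset of $(0,\pi)^2$, and $\dot t\ge E>0$. So the solution is global, $t$ increases to infinity, and $V\to1$.

Consider the autonomous system for $(\vartheta,\beta,V)$. The limit set of our orbit is invariant, and $E$ is constant on it. Therefore $\beta\equiv\pi/2$ on this set, and the equation for $\beta$ gives $\vartheta\equiv\pi/2$. This proves $\theta\to0$ and $z/\rho\to0$.

Now let $y:=-\cos\vartheta=z/|x|$ and $q:=\dot y=\sin\vartheta\cos\beta$. We compute
\[
\dot q=-y-2V\sin\beta\;q .
\]
This is a linear equation for $y$, so the zeros of $y$ are simple. Since $2V\le\min\{t,2\}$, we also have
\begin{equation}\label{osc}
y^2+q^2+E^2=1,\quad |\dot q+y|\le\min\{t,2\}\,|q|,\quad 0\le\dot E\le t\,|q|,\quad 0\le|q|\,\dot t\le E .
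\end{equation}

Fix $S>0$ and let $p\to1$. The functions $t,y,q,E$ are uniformly Lipschitz on $[0,S]$. Along a subsequence they converge uniformly, and the limit satisfies \eqref{osc} almost everywhere, with $t(0)=E(0)=q(0)=0$ and $y(0)=-1$. Let $[0,S_0]$ be the largest interval on which the limit $t$ vanishes, and suppose $S_0<S$. Then $E(S_0)=0$, so either $q(S_0)\neq0$ or $|y(S_0)|=1$. Immediately to the right of $S_0$, the function $|q|$ is comparable to $1$ in the first case. If $q(S_0)=0$, it is comparable to $\sigma-S_0$. As $t$ is non-decreasing, we get in both cases
\[
E(\sigma)\le\int_{S_0}^\sigma t\,|q|\le C\,t(\sigma)\,|q(\sigma)| .
\]
Hence $\dot t\le Ct$, and $t$ vanishes beyond $S_0$. This is a contradiction.

So $t\equiv0$ in the limit, and therefore $y\to-\cos\sigma$ uniformly on $[0,S]$. As $S$ is arbitrary, $N(p)\to\infty$.
\end{proof}

By this lemma, $P_p$ is a properly embedded plane. It consists of a compact \emph{core} and a graph $z=u(\rho)$ over some interval $[\rho_0,\infty)$. We are free to enlarge the core by increasing $\rho_0$.

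\begin{lemma}[The end of a minimal plane]\label{end}
Locally in $p$, the radius $\rho_0$ and a constant $C$ can be chosen independently of $p$ such that the following holds on the graph.
\begin{enumerate}
\item We have $|Q|+|j|\le C$ and $|u|+|f_p|\le C\log\rho$.
\item The limits $\gamma(p):=\lim_{\rho\to\infty}Q$ and $B(p):=\lim_{\rho\to\infty}j$ exist locally uniformly. The function $\gamma$ is real analytic, and $B(p)$ is a negative multiple of $\gamma'(p)$.
\item If $B(p)=0$, then $f_p$ has a finite, non-zero limit as $\rho\to\infty$.
\item The function $u$ has at most one zero. If it has one, then $\gamma(p)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the graph, $|x|=\sqrt{\rho^2+u^2}$ and
\[
\frac{du}{d\rho}=\frac Q{\sqrt{\rho^2-Q^2}},\qquad
\frac{dQ}{d\rho}=\frac{4\rho\,\big(Q-u\sqrt{1-Q^2/\rho^2}\big)}{|x|^2(|x|+1)} .
\]
The right hand sides are holomorphic in $(u,Q)$ where $|u|+|Q|<\rho/2$. There they are bounded by $2|Q|/\rho$ and $C(|u|+|Q|)/\rho^2$, respectively. Suppose that $\rho_1$ exceeds a universal constant and that $L:=|u(\rho_1)|+|Q(\rho_1)|\le\rho_1/100$. A continuity argument shows that the solution, real or complex, exists for all $\rho\ge\rho_1$ and satisfies
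\begin{equation}\label{far}
|Q-Q(\rho_1)|\le\frac{CL}{\rho_1}\le\frac L2,\qquad |u|\le L\Big(1+3\log\frac\rho{\rho_1}\Big).
\end{equation}

By Lemma~\ref{shape}, we can choose $\rho_0$ large with $|u(\rho_0)|+|Q(\rho_0)|<\rho_0/200$. These values are analytic in $p$, so the inequality persists for $p$ in a complex neighborhood. Now \eqref{far} gives the bounds on $u$ and $Q$, and $Q$ converges uniformly on this neighborhood. Hence $\gamma$ is analytic, $\partial_pQ\to\gamma'$, and
\[
u=(\gamma+o(1))\log\rho,\qquad \partial_pu=(\gamma'+o(1))\log\rho .
\]
If $u(\rho_1)=0$ for some $\rho_1\ge\rho_0$, then $L=|Q(\rho_1)|\ne0$ because this zero is simple. By \eqref{far}, the function $Q$ then stays away from zero on $[\rho_1,\infty)$. This proves (4).

We have $\omega=O(\rho^{-2})$, and therefore
\[
\Big|\frac{dj}{d\rho}\Big|\le\frac{C|f_p|}{\rho^3},\qquad \frac{df_p}{d\rho}=(1+o(1))\,\frac j\rho .
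\]
It follows that $j$ is bounded and converges, and that $f_p=(B+o(1))\log\rho$. If $B=0$, then $j=O(\rho^{-2}\log\rho)$ and $f_p$ converges. If its limit were zero, integrating twice from infinity would give
\[
\sup_{[\rho,\infty)}|f_p|\le C\rho^{-2}\sup_{[\rho,\infty)}|f_p| ,
\]
and hence $f_p\equiv0$. This proves (1) and (3).

Finally, the normal speed of the family $P_p$ is a rotationally symmetric Jacobi field which is positive on the axis. It is thus a positive multiple of $Vf_p$. On the graph it equals $-U^2\cos\theta\,\partial_pu$. Comparing the coefficients of $\log\rho$ completes the proof of (2).
\end{proof}

\begin{proposition}[Oscillation of the logarithmic growth]\label{oscillation}
There is a sequence $p_i\downarrow1$ such that $\gamma(p_i)>0$ and such that each $p_i$ is an isolated zero of $B$ at which $B$ changes sign.
\end{proposition}

\begin{proof}
We claim that $\gamma$ takes both signs on every interval $(1,p^*)$. Near a given $p$, we choose $\rho_0$ with $u(\rho_0)\ne0$. The number $N_0$ of zeros of $z$ on the core is then locally constant. By Lemma~\ref{end}, either $N=N_0$, or $N=N_0+1$ and $\gamma\ne0$. Recall that $z$ is negative at first, and that it eventually has the sign of $\gamma$ if $\gamma\ne0$. So $N$ is odd if $\gamma>0$ and even if $\gamma<0$.

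If $\gamma\le0$ on $(1,p^*)$, it follows that $\lceil N/2\rceil=\lceil N_0/2\rceil$. If $\gamma\ge0$ on $(1,p^*)$, it follows that $\lfloor N/2\rfloor=\lfloor N_0/2\rfloor$. In each case this integer is locally constant, hence constant, on $(1,p^*)$. This contradicts $N(p)\to\infty$ and proves the claim.

Thus $\gamma$ has positive local maxima $p_i\downarrow1$. As $\gamma$ is analytic and not constant, they are isolated zeros of $\gamma'$ at which $\gamma'$ changes sign. We conclude by Lemma~\ref{end}~(2).
\end{proof}

\section{Existence of the Willmore spheres}\label{spheres}

We begin with the statement of the main result.

\begin{theorem}[Willmore spheres without spherical symmetry]\label{existence}
Let $(\bar M,\bar g)$ be the Schwarzschild space of mass $m>0$. There are a strictly decreasing sequence $p_i\to m/2$ and numbers $\mathfrak m_i>m/2$ and $\lambda_i>0$ with the following property. For every $i$ and every $\lambda>\lambda_i$, there is a smooth, embedded area-constrained Willmore sphere $\Sigma_{i,\lambda}\subset\bar M$ of area $4\pi\lambda^2$ which encloses the horizon, and
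\[
\lim_{\lambda\to\infty}\ \min_{\Sigma_{i,\lambda}}|x|=p_i,\qquad \lim_{\lambda\to\infty}m_H(\Sigma_{i,\lambda})=\mathfrak m_i .
\]
In particular, let $I\in\mathbb N$. For every sufficiently large area, there are at least $I$ pairwise non-congruent, embedded area-constrained Willmore spheres of this area which have Hawking mass greater than $m/2$ and are not spheres of symmetry.
\end{theorem}

The proof has three steps. We start at the axis close to one of the planes from Proposition~\ref{oscillation} and follow the solution until it has become part of a sphere of radius approximately $\lambda$. We then compare it with a second solution which ends at the opposite pole, and we compute the two jumps that remain. Finally, we remove these jumps and fix the area by a topological argument.

\begin{assumptions}[The parameters]
Let $m=2$, let $p_0$ be one of the numbers from Proposition~\ref{oscillation}, and let $A:=\lim f_{p_0}\neq0$. We fix $p_-<p_0<p_+$ such that Lemma~\ref{end} holds uniformly on $[p_-,p_+]$ and such that $p_0$ is the only zero of $B$ in this interval. Then $B(p_-)B(p_+)<0$. For large $\lambda$, we set
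\[
\ve:=\lambda^{-1},\qquad \eta:=\lambda^{-3/4},\qquad \rho_*:=\lambda^{1/2},
\]
and
\[
\mathcal K:=\Big\{(p,\tau,a):\ p_-\le p\le p_+,\ \ |\tau|\le\eta,\ \ |aA-2|\le\tfrac1{10}\Big\}.
\]
For $(p,\tau,a)\in\mathcal K$, the \emph{lower solution} is the solution of \eqref{system} with
\[
(\rho,z,\theta,f,j)(0)=(0,-p,0,a,0).
\]
All error terms refer to $\lambda\to\infty$ and are uniform in the parameters.
\end{assumptions}

On every bounded interval of $s$, the lower solution converges smoothly to the one which generates $P_p$, with $f=af_p$. So it also has a core, which is followed by a graph $z=u(\rho)$.

\begin{lemma}[The neck]\label{neck}
If $\rho_0$ and then $\lambda$ are sufficiently large, the graph extends over $[\rho_0,\rho_*]$. The number $b:=j(\rho_*)$ is continuous on $\mathcal K$, and $b=aB(p)+o(1)$. On the set $\mathcal K_0:=\{|b|\le\eta\}\subset\mathcal K$, we have $p=p_0+o(1)$ and
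\begin{equation}\label{neckest}
|Q|\le C,\qquad |u|\le C\log\rho,\qquad |f-aA|\le\frac C\rho+o(1)\qquad\text{on }[\rho_0,\rho_*].
\end{equation}
\end{lemma}

\begin{proof}
At $\rho_0$ we have $|Q|+|j|\le C$ and $|u|+|f|\le C\log\rho_0$, where $C$ is not affected by increasing $\rho_0$. Note that $\ve\le\rho^{-2}$ for $\rho\le\rho_*$. As long as $|u|$, $|Q|$, and $|f|$ are at most $\rho^{1/8}$, we have $|n|\le C\rho^{-23/8}$ and $|H_e|+|\omega|\le C\rho^{-15/8}$. Thus,
\[
\Big|\frac{dj}{d\rho}\Big|\le C\rho^{-21/8}\le\rho^{-2},\quad
\Big|\frac{df}{d\rho}\Big|\le\frac{2|j|}\rho,\quad
\Big|\frac{dQ}{d\rho}\Big|\le\ve\rho|f|+C\rho^{-15/8},\quad
\Big|\frac{du}{d\rho}\Big|\le\frac{2|Q|}\rho .
\]
Integrating in this order gives $|j|\le C$, $|f|\le C\log\rho$, $|Q|\le C\log^2\rho$, and $|u|\le C\log^3\rho$. For large $\rho_0$, this improves the assumed bounds. So all these inequalities hold on $[\rho_0,\rho_*]$.

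In particular, $|b-j(\rho)|\le1/\rho$. Letting first $\lambda$ and then $\rho$ tend to infinity, we get $b=aB(p)+o(1)$. Hence $p=p_0+o(1)$ on $\mathcal K_0$. On this set we also have $|j|\le\eta+1/\rho$, and therefore
\[
|f(\rho)-f(\rho_*)|\le\frac2\rho+2\eta\log\lambda .
\]
The same order of limits now gives $f(\rho_*)=aA+o(1)$. This proves the bound on $f$. Integrating the inequalities for $Q$ and $u$ once more, and using $\ve\rho_*^2=1$, we obtain \eqref{neckest}.
\end{proof}

From now on we work on $\mathcal K_0$. We put
\[
f_*:=f(\rho_*),\qquad \ell:=\frac2{f_*}\in[0.9,\,1.1].
\]
We parametrize the circle of radius $\ell$ through the origin by $(\ell\sin\alpha,\ell-\ell\cos\alpha)$, where $\alpha\in[0,\pi]$. We define $\alpha_0\in(0,\pi/2)$ by $\ell\sin\alpha_0=1/2$.

\begin{lemma}[The lower cap]\label{cap}
The graph extends over $[\rho_*,\lambda/2]$. On this interval, define $\alpha\le\alpha_0$ by $\ve\rho=\ell\sin\alpha$. Then
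\begin{equation}\label{capest}
f=f_*+O(\eta\log\lambda),\qquad \theta=\alpha+O\big((\eta+\rho^{-1})\log\lambda\big),
\end{equation}
and
\begin{equation}\label{lower}
j=b-2\tau\ell\,(1-\cos\alpha)+o(\eta),\qquad
\ve\,\Omega(\lambda/2)=-\frac{\ell^2}2\int_0^{\alpha_0}\!\big(b-2\tau\ell(1-\cos\alpha)\big)\sin\alpha\,d\alpha+o(\eta).
\end{equation}
\end{lemma}

\begin{proof}
We argue as long as $|\sin\theta|\le3/4$ and $|j|\le3\eta$. The estimate on $f$ follows from the equation for $f'$. We have $\Omega(\rho_*)=O(1)$ by \eqref{neckest}, and $|n|\le4\rho^{-2}$ by definition. Hence \eqref{codazzi} gives
\[
\Omega=-\frac\ve2\int_{\rho_*}^\rho\frac{\rho\,j}{V^2\cos\theta}\,d\rho+O(\log\lambda)=O(\eta\ve\rho^2+\log\lambda),\qquad
\omega=O(\eta\ve+\rho^{-2}\log\lambda).
\]
Since $\sin\theta=\frac12\ve\rho f+\Omega/\rho$, we obtain the estimate on $\theta$. In the equation for $j$, the term $\omega^2$ contributes only
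\[
\int_{\rho_*}^{\lambda/2}\rho\,\omega^2\,d\rho=O(\eta^2+\ve\log^2\lambda)=o(\eta).
\]
The term containing $\xn$ contributes $O(\ve\log\lambda)=o(\eta)$. Therefore
\[
j=b-\ve^2\tau\int_{\rho_*}^\rho\frac{\rho\,V^2U^4f}{\cos\theta}\,d\rho+o(\eta)=b-2\tau\ell\,(1-\cos\alpha)+o(\eta).
\]
In particular, $|\sin\theta|\le0.6$ and $|j|\le2\eta$ for large $\lambda$. This improves the assumed bounds, so the estimates hold up to $\lambda/2$. Inserting the formula for $j$ into the one for $\Omega$ proves \eqref{lower}.
\end{proof}

\begin{lemma}[The translational obstruction]\label{obstruction}
There is an \emph{upper solution} of \eqref{system} which starts at $\rho=\lambda/2$, with the same values of $z$ and $f$ as the lower solution, and ends regularly on the positive axis. It depends continuously on $(p,\tau,a)\in\mathcal K_0$. After scaling by $\ve$, it converges in $C^2$ to the arc $\alpha_0\le\alpha\le\pi$ of the circle above. Furthermore, there are continuous functions
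\[
\Psi_1=b+o(\eta),\qquad \Psi_2=\tau+o(\eta)
\]
on $\mathcal K_0$ such that the two solutions join to one smooth solution if $\Psi_1=\Psi_2=0$.
\end{lemma}

\begin{proof}
We use the variables $\hat x=\ve x$, $\hat s=\ve s$, and $\hat\omega=\omega/\ve$. Then
\begin{equation}\label{scaled}
\begin{gathered}
U=1+\frac\ve{|\hat x|},\qquad V=\frac{|\hat x|-\ve}{|\hat x|+\ve},\qquad
\hat H_e=\Big(1-\frac{\ve^2}{|\hat x|^2}\Big)f+\frac{4\ve\,\langle\hat x,\nu_e\rangle}{|\hat x|^2(|\hat x|+\ve)},\\
\frac{df}{d\hat s}=\frac j{\hat\rho V^2},\qquad
\frac{dj}{d\hat s}=\hat\rho V^2f\,\Big(2\ve f\,\frac{\langle\hat x,\nu_e\rangle}{|\hat x|^3}-\tau U^4-2\hat\omega^2\Big).
\end{gathered}
\end{equation}
Away from $\hat x=0$, this system is analytic in $(\ve,\tau)$, including at $\ve=0$. Consider the solution which ends at $(0,\hat z_0)$ with $\theta=\pi$, $f=f_0$, and $j=0$. For $\ve=\tau=0$, it is an arc of a circle of radius $\ell_0=2/f_0$, and $f\equiv f_0$. Following it backwards past its equator to $\hat\rho=1/2$, we arrive with
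\[
(\hat z,f)=\Big(\hat z_0-\ell_0-\sqrt{\ell_0^2-1/4},\ f_0\Big).
\]
This is a diffeomorphism in $(\hat z_0,f_0)$. By Lemmas~\ref{neck} and~\ref{cap}, the lower solution arrives with $(\hat z,f)=(\ell-\sqrt{\ell^2-1/4},f_*)+o(1)$. The implicit function theorem therefore provides continuous functions $\hat z_0=2\ell+o(1)$ and $f_0=f_*+o(1)$ for which $z$ and $f$ match.

The upper solution differs by $O(\eta)$ from the one with $\ve=\tau=0$. In particular, $\hat\omega=O(\eta)$. By \eqref{scaled} and \eqref{codazzi},
\[
\frac{dj}{d\hat s}=-\tau\hat\rho f+O(\ve+\eta^2),\qquad \frac{d(\ve\Omega)}{d\hat s}=-\frac12\hat\rho\,j+o(\eta).
\]
Both $j$ and $\Omega$ vanish at the pole. Integrating from there gives
\[
j=2\tau\ell\,(1+\cos\alpha)+o(\eta),\qquad
\ve\,\Omega(\lambda/2)=\frac{\ell^2}2\int_{\alpha_0}^\pi2\tau\ell\,(1+\cos\alpha)\sin\alpha\,d\alpha+o(\eta).
\]

Let $[\,\cdot\,]$ denote the value of the lower solution minus that of the upper solution at the matching point. Together with \eqref{lower}, we obtain
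\[
[j]=b-4\tau\ell+o(\eta),\qquad
[\ve\Omega]=-\frac{\ell^2}2\Big((1-\cos\alpha_0)(b-4\tau\ell)+4\tau\ell\Big)+o(\eta).
\]
So the functions
\[
\Psi_2:=-\frac1{4\ell}\Big(\frac2{\ell^2}\,[\ve\Omega]+(1-\cos\alpha_0)\,[j]\Big),\qquad \Psi_1:=[j]+4\ell\,\Psi_2
\]
have the claimed expansions. If they vanish, then $j$ and $\Omega$ match. As $f$ matches and $\cos\theta>0$ for both solutions, $\theta$ matches as well. Hence all unknowns of \eqref{system} agree at the matching point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
By scaling, we may assume $m=2$. On $\mathcal K_0$, let $|\Sigma|$ be the total area generated by the lower and the upper solution. The core and the neck have area $O(\lambda)$. Therefore
\[
\Psi_3:=4\pi-\ve^2|\Sigma|=4\pi(1-\ell^2)+o(1)=4\pi\Big(1-\frac4{(aA)^2}\Big)+o(1).
\]
Let $\chi:\mathcal K\to[0,1]$ be continuous, with $\chi=1$ where $|b|\le\eta/2$ and $\chi=0$ where $|b|\ge3\eta/4$. Then
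\[
\widetilde\Psi:=\chi\cdot(\Psi_1,\Psi_2,\Psi_3)+(1-\chi)\cdot(b,\ \tau,\ aA-2)
\]
is a continuous map from the box $\mathcal K$ to $\R^3$. We check its signs on the boundary, for large $\lambda$.
\begin{itemize}
\item On the faces $p=p_\pm$ we have $\chi=0$. The first component is $aB(p_\pm)+o(1)$, and it has opposite signs on these two faces.
\item On the faces $\tau=\pm\eta$, the second component has the sign of $\tau$.
\item On the faces $aA-2=\pm\frac1{10}$, the third component has the sign of $aA-2$.
\end{itemize}
The Poincar\'e-Miranda theorem states that a continuous map on a box has a zero if each component has opposite signs on the corresponding pair of faces \cite{Ku}. So $\widetilde\Psi$ has a zero. Since $\widetilde\Psi_1=b+o(\eta)$ everywhere, this zero satisfies $b=o(\eta)$. Hence $\chi=1$ there, and $\Psi_1=\Psi_2=\Psi_3=0$.

We thus obtain a solution of \eqref{system} which runs from the negative to the positive axis, meets the axis only at its ends, and is regular at both. It generates a smooth area-constrained Willmore sphere $\Sigma$ of area $4\pi\lambda^2$. Note that $p\to p_0$, $\ell\to1$, and $aA\to2$.

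The function $|x|$ is strictly increasing along the generating curve. On the core, this follows from Lemma~\ref{shape} and smooth convergence. On the graph, its derivative has the sign of $\rho\cos\theta+u\sin\theta$, which is positive by \eqref{neckest} and \eqref{capest}. On the upper solution it follows from $C^2$-convergence, because $|\hat x|$ has positive derivative on the limiting arc, apart from a non-degenerate maximum at the pole. So $\Sigma$ is embedded, $\min_\Sigma|x|=p>1$, and $\Sigma$ encloses the horizon.

By Lemma~\ref{hawking}, we have
\[
m_H(\Sigma)\to1+\frac{\gamma(p_0)}4>1=\frac m2 .
\]
We apply this construction to each $p_i$ from Proposition~\ref{oscillation}. The isometries of $\bar M$ preserve $|x|$, so for large $\lambda$ the spheres belonging to different $p_i$ are not congruent. They are not spheres of symmetry, since $\min|x|$ stays bounded while the area diverges.
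\end{proof}

\section{Rigidity of star-shaped Willmore surfaces}\label{rigid}

For large $i$, the spheres of Theorem~\ref{existence} enter the photon sphere, and they are not star-shaped because $N(p_i)\to\infty$. In this section, we show that no examples exist in the following class. The mass $m>0$ is again arbitrary, and no symmetry of the surface is assumed.

\begin{theorem}[Rigidity]\label{rigidity}
Let $\Sigma\subset\{R\ge3m\}$ be a closed, connected area-constrained Willmore surface in the Schwarzschild space. If $H\ge0$ and $\bar g(e_R,\nu)\ge0$ on $\Sigma$, then $\Sigma$ is a sphere of symmetry.
\end{theorem}

We first eliminate $\kappa$ and the curvature terms from the equation.

\begin{lemma}[A quadratic identity]\label{balance}
Let $\Sigma\subset\bar M$ be a closed area-constrained Willmore surface with $H>0$, and let $Z:=\nabla\log F$. Then
\[
\int_\Sigma V|Z|^2+g(\nabla V,Z)+V|\ko|^2\,d\mu=0 .
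\]
\end{lemma}

\begin{proof}
By \eqref{static}, the flow of $Re_R$ changes $\bar g$ at the rate $2V\bar g$. Under this conformal variation, $\int H^2d\mu$ changes at the rate $4\int H\nu(V)\,d\mu$, and the area at the rate $2\int V\,d\mu$. Hence
\[
\int_\Sigma V\big(F\,\nu(V)-\kappa\big)\,d\mu=0 .
\]
Now divide \eqref{Feq} by $VF$ and integrate by parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
We have $H>0$ at a maximum point of $R$. So $H>0$ everywhere, by the strong maximum principle applied to \eqref{willmore}. Let $T$ be the tangential part of $e_R$, and put
\[
c:=\bar g(e_R,\nu)\in[0,1],\qquad w:=\frac{RF}2>0,\qquad h:=\frac m{R^2V},\qquad \delta:=\frac m{RV^2}.
\]
The assumption $R\ge3m$ means $\delta\le1$. We have $|T|^2=1-c^2$, $H=2Vw/R$, and $Rh=\delta V$. From \eqref{static}, we obtain
\begin{gather*}
\nabla T=\frac VR\,(g-T\otimes T)-c\,k,\qquad \nabla c=\ko(T)+\frac VR\,(w-c)\,T,\qquad \nabla w=w\Big(Z+\frac VR\,T\Big),\\
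\nabla R=VT,\qquad \nabla V=VhT,\qquad \nabla\log h=-\frac VR\,(2+\delta)\,T .
\end{gather*}
The Codazzi equation $\dv\ko=\frac12dH+\Ric(\nu,\cdot)$ gives
\[
(\dv\ko)(T)=\frac VR\Big(w\,g(Z,T)+h\,(w-3c)\,|T|^2\Big).
\]

Define
\[
\psi(w):=\frac1{2(1+w)},\qquad Y_1:=-Rh\,\psi\;\ko(T),\qquad Y_2:=-\frac12Rh^2(1-c)\,T .
\]
The formulas above yield
\begin{align*}
\frac{\dv Y_1}V={}&-hw\psi\,g(Z,T)+\delta\psi c\,|\ko|^2-\delta w\psi'\,\ko(Z,T)\\
&+h\big((2+\delta)\psi-w\psi'\big)\,\ko(T,T)+h^2|T|^2\,\psi\,(3c-w),\\
\frac{\dv Y_2}V={}&\frac\delta2\,h\,\ko(T,T)+h^2|T|^2\Big((1+\delta)(1-c)+\frac{(w-c)(1+3c)}{2(1+c)}\Big).
\end{align*}
We add both divergences to the integrand in Lemma~\ref{balance}. Using $w\psi=\frac12-\psi$ and $-w\psi'=\psi(1-2\psi)$, we find $\int_\Sigma V\mathcal P\,d\mu=0$, where
\begin{align*}
\mathcal P={}&|Z|^2+(1+\delta\psi c)|\ko|^2+\delta\psi(1-2\psi)\,\ko(Z,T)\\
&+h\big(\tfrac12+\psi\big)\,g(Z,T)+h\,C_1\,\ko(T,T)+h^2|T|^2\,C_2
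\end{align*}
and
\[
C_1=3\psi-2\psi^2+\delta\big(\psi+\tfrac12\big),\qquad
C_2=\delta(1-c)+(1+3c)\Big(\psi+\frac1{4\psi(1+c)}\Big)-\frac52\,c .
\]

We claim that $\mathcal P\ge\frac1{30}h^2|T|^2$. Since $0<\psi<\frac12$, we have $0<\psi(1-2\psi)\le\frac18$ and $0<C_1\le1+\delta$. In particular, $C_1^2\le1+3\delta$. A trace-free form in dimension two has operator norm $|\ko|/\sqrt2$. So the third term of $\mathcal P$ is at least $-\frac1{20}(|Z|^2+|\ko|^2)$. Completing the squares in $|Z|$ and $|\ko|$, and using $|T|^2\le2(1-c)$, we get
\[
\mathcal P\ge h^2|T|^2\Big(C_2-\frac5{19}-\frac5{19}\,(1+3\delta)(1-c)\Big).
\]
The inequality of arithmetic and geometric means gives
\[
C_2-\delta(1-c)\ge\frac{1+3c}{\sqrt{1+c}}-\frac52\,c\ge(1-c)+\frac3{10}\,c .
\]
For the last step, note that the function in the middle is concave, equals $1$ at $c=0$, and equals $2\sqrt2-\frac52>\frac3{10}$ at $c=1$. Altogether,
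\[
\mathcal P\ge h^2|T|^2\Big(\frac{9+4\delta}{19}\,(1-c)+\Big(\frac3{10}-\frac5{19}\Big)c\Big)\ge\frac1{30}\,h^2|T|^2 .
\]
Hence $T\equiv0$, and $R$ is constant on $\Sigma$.
\end{proof}

We do not know whether Theorem~\ref{rigidity} holds for all mean convex surfaces outside the horizon.

\appendix

\section{The Hawking mass of the spheres}\label{mass}

We use the notation of Section~\ref{spheres}.

\begin{lemma}[Limit of the Hawking mass]\label{hawking}
The spheres constructed in the proof of Theorem~\ref{existence} satisfy $m_H(\Sigma)\to1+\gamma(p_0)/4$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $x_0$ be the upper pole of $\Sigma$, so that $|x_0|=(2+o(1))\lambda$. Put
\[
G:=\frac{4\,\langle x-x_0,\nu_e\rangle}{|x-x_0|^2}.
\]
On a Euclidean sphere through $x_0$, this function equals the mean curvature. We apply the divergence theorem on $\Sigma$ to $(x-x_0)/|x-x_0|^2$, after removing a shrinking disc about $x_0$. This gives Simon's identity $\int H_eG-\frac12G^2\,d\mu_e=8\pi$. Since $H^2d\mu=(U^2H)^2d\mu_e$ and $U^2H=H_e-n$, we obtain
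\begin{equation}\label{simon}
\int_\Sigma H^2\,d\mu=16\pi+\int_\Sigma(U^2H-G)^2\,d\mu_e-2\int_\Sigma n\,G\,d\mu_e .
\end{equation}
Recall that $\lambda U^2H=(1-|x|^{-2})f$. We fix a large $\rho_1\ge\rho_0$ and split $\Sigma$ into three parts: the core extended to $\rho_1$, the neck over $[\rho_1,\rho_*]$, and the rest. We write $o_1$ for a quantity which tends to zero if first $\lambda$ and then $\rho_1$ tends to infinity.

The extended core has bounded area. On it, $f$ is bounded and $\lambda G=2\cos\theta+o(1)$. The neck has area $O(\lambda)$. By \eqref{neckest}, both $\lambda U^2H$ and $\lambda G$ equal $2+o_1$ there.

We compare the rest with the Euclidean sphere of radius $2\lambda/f_0$ and upper pole $x_0$. After scaling by $\ve$, the upper solution is $O(\eta)$-close to it in $C^2$, and the two are tangent at $x_0$. So $\lambda G=f_0+O(\eta)$ and $f=f_0+O(\eta)$ on the upper solution. In particular, $f_0=f_*+O(\eta\log\lambda)$. By \eqref{capest} and its integral, the scaled heights of the lower cap and of the sphere differ by $O(\eta\log\lambda)$. Their normals differ by $O((\eta+\rho^{-1})\log\lambda)$. Thus, on the whole rest,
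\[
|\lambda U^2H-f_0|+|\lambda G-f_0|\le C\,(\eta+|x|^{-1})\log\lambda .
\]
The rest therefore contributes $O((\eta^2+\ve^2\log\lambda)\log^2\lambda)=o(\ve)$ to the first integral on the right of \eqref{simon}. Adding the three parts, we see that this integral is $o(\ve)$.

It remains to compute the last integral. On $P_{p_0}$ we have $Q'=\rho\cos\theta\,n$. So the extended core contributes $4\pi\gamma(p_0)+o_1$ to $\lambda\int nG\,d\mu_e$.

On its complement $\Sigma'$, we have $\lambda G=2+o_1$ and $n=(4+o_1)\xn|x|^{-3}$. By \eqref{neckest} and \eqref{capest}, we know $|\xn|\le C(\log^2|x|+\ve|x|^2)$ on $\Sigma'$. Hence $\int_{\Sigma'}|n|\,d\mu_e\le C$. The integral of $\xn|x|^{-3}$ over $\Sigma'$ is the solid angle under which $\Sigma'$ is seen from the origin. It equals $2\pi+o_1$, because $u(\rho_1)/\rho_1=o_1$. So $\Sigma'$ contributes $16\pi+o_1$.

Inserting these values into \eqref{simon}, we conclude that
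\[
16\pi-\int_\Sigma H^2\,d\mu=\frac{32\pi+8\pi\gamma(p_0)+o(1)}\lambda .
\]
As $|\Sigma|=4\pi\lambda^2$, this is the claim.
\end{proof}

\section{The equations at the axis}

The system \eqref{system} is singular at $\rho=0$. For completeness, we include the standard argument which solves it there.

\begin{lemma}[Regular solutions]\label{axis}
Let $|z_0|>1$ and $a\in\R$. There is a unique local solution of \eqref{system} with $(\rho,z,\theta,f,j)(0)=(0,z_0,0,a,0)$ for which $Q/\rho^2$ and $j/\rho^2$ are bounded. It generates an analytic surface and depends analytically on $(z_0,a,\ve,\tau)$. The same holds for solutions which end on the axis with $\theta=\pi$, and for the scaled system \eqref{scaled} away from $\hat x=0$.
\end{lemma}

\begin{proof}
We use $\rho$ as the variable and take $\mathsf q:=Q/\rho^2$ and $\mathsf j:=j/\rho^2$ as the unknowns. They determine the remaining functions by
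\[
\sin\theta=\rho\,\mathsf q,\qquad z=z_0+\int_0^\rho\tan\theta\,d\rho,\qquad f=a+\int_0^\rho\frac{\rho\,\mathsf j}{V^2\cos\theta}\,d\rho .
\]
Let $\Phi$ be the right hand side of the equation for $j'$, divided by $\rho\cos\theta$. The system is equivalent to
\[
\mathsf q(\rho)=\int_0^1\xi\,H_e(\xi\rho)\,d\xi,\qquad \mathsf j(\rho)=\int_0^1\xi\,\Phi(\xi\rho)\,d\xi .
\]
At $\rho=0$, these equations determine $\mathsf q(0)$ and $\mathsf j(0)$, and they force $\omega(0)=0$.

For $|\rho|<r$, the functions $\theta$, $z$, and $f$ depend on $(\mathsf q,\mathsf j)$ with Lipschitz constant $O(r)$ in the supremum norm. The only other dependence is through $\omega^2=(\mathsf q-H_e/2)^2$, whose Lipschitz constant is small near the constant pair $(\mathsf q(0),\mathsf j(0))$. For small $r$, the right hand sides therefore define a contraction of a small ball about this pair. This is true both among bounded functions on $(0,r)$ and among bounded, even, holomorphic functions on the disc $|\rho|<r$. The contraction is analytic in the parameters, which proves the claim. The other cases follow by reflection and by the same argument.
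\end{proof}

\end{document}
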